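\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\mf}{\mathfrak}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bU}{\mathbf U}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bV}{\mathbf V}
\newcommand{\bE}{\mathbf E}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
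\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\cto}{\rightsquigarrow}

\title{Limits of Real Spherical Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degenerations of a sub-geometry of a homogeneous space are governed by the Chabauty limits of the conjugates of its structure group. Cooper, Danciger and Wienhard proved that a symmetric subgroup of a semisimple Lie group $G$ has finitely many limits up to conjugacy, each reached along a one-parameter subgroup. We prove the same for every closed subgroup with an open orbit on the full flag manifold of $G$. The subgroup need not be reductive, algebraic or connected, and the number of limits is bounded in terms of $G$ alone. Both conclusions fail if the full flag manifold is replaced by any other flag manifold. We also answer the question of Cooper, Danciger and Wienhard comparing the Chabauty and Satake compactifications of an affine symmetric space.
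\end{abstract}

\section{Introduction}

A geometry in the sense of Klein is a manifold $Y$ with a transitive action of a Lie group $H$. If $H$ is a closed subgroup of a larger group $G$ and $Y$ is an open $H$-orbit in a homogeneous space of $G$, then $(Y,H)$ is a \emph{sub-geometry}, and one can degenerate it by moving it with elements of $G$. Hyperbolic geometry turns into Euclidean geometry in this way inside projective space. Cooper, Danciger and Wienhard \cite{CDW} made this process the basis of a general theory of geometric transitions. Its central problem is to find the \emph{limits} of $H$, that is, the limits of sequences $g_nHg_n^{-1}$ in the Chabauty space $\mathcal C(G)$ of closed subgroups of $G$.

Throughout, $\mf g$ is a real semisimple Lie algebra, $\bG$ is the adjoint group of $\mf g_\CC$, and $G$ is a Lie group with Lie algebra $\mf g$ such that $\Ad$ maps $G$ into $\bG(\RR)$ with finite kernel. This includes all connected semisimple groups with finite center, as well as $\PGL_n\RR$. An element $X\in\mf g$ is \emph{hyperbolic} if $\ad X$ is diagonalizable over $\RR$. For such $X$ we write
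$$H^X=\lim_{t\to\infty}e^{tX}He^{-tX}$$
when the limit exists, and we call $H^X$ a \emph{one-parameter limit} of $H$.

The main theorem of \cite{CDW} concerns \emph{symmetric} subgroups, the open subgroups of the fixed group of an involution $\sigma$ of a connected group $G$. Such a group $H$ has finitely many limits up to conjugacy, and each is conjugate to
\begin{equation}\label{eq:CDW}
H^X=Z_H(X)\ltimes N_+(X)
\end{equation}
for some hyperbolic $X$ with $\sigma X=-X$. Here $Z_H(X)$ is the centralizer of $X$ in $H$, and $N_+(X)$ is the connected group whose Lie algebra is the sum of the positive eigenspaces of $\ad X$. In this article we show that the finiteness and the one-parameter property need no involution. An open orbit on the full flag manifold is enough.

\subsection*{Sub-geometries of flag manifolds}

Let $P$ be a minimal parabolic subgroup of $G$. A closed subgroup is \emph{(real) spherical} if it has an open orbit on $G/P$. The spherical subgroups are thus exactly the structure groups of the sub-geometries of $(G/P,G)$. They include the symmetric subgroups, and the structure groups of all sub-geometries of the conformal sphere and of the CR sphere.

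\begin{theorem}\label{thm:main}
Let $H$ be any closed subgroup of $G$ with an open orbit on $G/P$. Then there are hyperbolic elements $X_1,\dots,X_m\in\mf g$ such that the one-parameter limits $H^{X_i}$ exist and every limit of $H$ is conjugate to one of them. The number $m$ is bounded by a constant depending only on $\mf g$.
\end{theorem}

A closed subgroup has finitely many open orbits on $G/P$. Hence every sub-geometry of $(G/P,G)$ has finitely many limit geometries up to conjugacy.

The hypothesis is the best possible one of its kind.

\begin{theorem}\label{thm:sharp}
For a parabolic subgroup $Q$ of $G$, the following are equivalent.
\begin{enumerate}
\item[(1)] $Q$ is minimal.
\item[(2)] Every closed subgroup with an open orbit on $G/Q$ has finitely many limits up to conjugacy.
\item[(3)] Every limit of every closed subgroup with an open orbit on $G/Q$ is conjugate to a one-parameter limit.
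\end{enumerate}
\end{theorem}

For projective space of dimension at least six, the failure of (2) was shown by Leitner \cite{Leitner}, using the diagonal subgroup. Theorem~\ref{thm:sharp} concerns classes of subgroups. An individual non-spherical subgroup may have finitely many limits, as the diagonal subgroup of $\SL_3\RR$ does \cite{Leitner3}, and we do not characterize such subgroups.

The closest earlier work is on \emph{algebraic} spherical subgroups. Knop, Kr\"otz, Sayag and Schlichtkrull \cite{KKSS,KKS2} proved a polar decomposition for them and described the limits of their Lie algebras; see also Kuit and Sayag \cite{KS}. Knop and Kr\"otz \cite{KK} placed the corresponding degenerations of $G/H$ in smooth algebraic families. The algebraic case of Theorem~\ref{thm:main} is close to these results, and we use the polar decomposition as an input. Ciobotaru and Leitner \cite{CL} computed the limits of symmetric subgroups of $\SL_2$ over local fields.

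Without algebraicity, the limit of the Lie algebras no longer controls the limit of the groups. Here is a variant of an example in \cite{CDW}. In the conformal group of $S^3=(\CC\times\RR)\cup\{\infty\}$, consider the group of screw motions
$$(z,t)\mapsto(e^{is}z+w,\;t+s),\qquad s\in\RR,\ w\in\CC.$$
It is closed, spherical and three-dimensional. Under conjugation by dilations of ratio tending to zero, it converges to the four-dimensional group $\SO(2)\ltimes\RR^3$. Its Lie algebra converges to $\mf{so}(2)\ltimes\CC$, which is not spherical. The main work in Theorem~\ref{thm:main} is to control this behavior, together with the components of $H$, of which there may be infinitely many.

\subsection*{Algebraic subgroups}

Call $H$ \emph{algebraic} if $H=\{g\in G:\Ad g\in\bH\}$ for an algebraic subgroup $\bH\subset\bG$ defined over $\RR$. For such groups we obtain a formula for the limits, and we can weaken the hypothesis. Write $\gr_X\mf h=\lim_{t\to\infty}\Ad(e^{tX})\mf h$, the limit being taken in the Grassmannian.

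\begin{theorem}\label{thm:algebraic}
\begin{enumerate}
\item[(1)] Let $H$ be algebraic and spherical. The elements in Theorem~\ref{thm:main} can be chosen so that, for each $X=X_i$, the subalgebra $\gr_X\mf h$ is spherical and
$$H^X=\{g\in G:\Ad g\in Z_{\bH}(X)\cdot\bS\},$$
where $\bS\subset\bG$ is the connected subgroup with Lie algebra $(\gr_X\mf h)_\CC$.
\item[(2)] Let $H$ be a closed subgroup such that $\Ad(H)$ is semialgebraic and the normalizer $N_G(H)$ is spherical. Then $H$ has finitely many limits up to conjugacy, and each is conjugate to a one-parameter limit.
\end{enumerate}
\end{theorem}

When $\bH$ is the fixed group of an involution that negates $X$, the formula in (1) becomes \eqref{eq:CDW}. Part (2) covers every normal algebraic subgroup of a symmetric or parabolic subgroup. It is false for general closed subgroups (Remark~\ref{rem:lattice}).

\subsection*{The Chabauty compactification of an affine symmetric space}

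Let $G$ be connected and $H$ symmetric. Let $\mathcal X(H)$ be the closure of the image of the map
$$\phi:G/H\to\mathcal C(G),\qquad \phi(gH)=gHg^{-1}.$$
It is asked in \cite{CDW} whether $\mathcal X(H)$ is the maximal Satake compactification of $G/H$ in the sense of Gorodnik, Oh and Shah \cite{GOS}.

That compactification is defined from a representation. Let $W_\lambda$ be an absolutely irreducible real representation of $G$, with highest weight $\lambda$, containing an $\mf h$-fixed vector $v\ne0$. Then $\Sat(\lambda)$ is the closure of the orbit of the ray $\RR_{>0}v$ in the sphere of rays of $W_\lambda$. We call such a weight $\lambda$ \emph{regular} if it is orthogonal to no restricted root of the complex symmetric pair $(\mf g_\CC,\mf h_\CC)$. We take ``maximal'' to mean that $\lambda$ is regular.

\begin{theorem}\label{thm:satake}
Let $H$ be a symmetric subgroup of a connected group $G$.
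\begin{enumerate}
\item[(1)] The map $\phi$ is injective if and only if $H=N_G(\mf h)$.
\item[(2)] Suppose $H=N_G(\mf h)$. Then taking Lie algebras is a homeomorphism from $\mathcal X(H)$ onto the closure of $\Ad(G)\mf h$ in the Grassmannian. Moreover, $\mathcal X(H)$ is equivariantly homeomorphic to $\Sat(2\lambda)$ for every regular $\lambda$.
\item[(3)] For $G=\SL_3\RR$ and $H=\SO(2,1)=N_G(\mf h)$, there is a regular $\lambda$ such that $\mathcal X(H)$ is not equivariantly homeomorphic to $\Sat(\lambda)$.
\end{enumerate}
\end{theorem}

So the answer is yes exactly when $\mathcal X(H)$ compactifies $G/H$ at all, provided that the regular weight is doubled, and this proviso cannot be dropped. For Riemannian symmetric spaces the comparison is due to Guivarc'h, Ji and Taylor \cite{GJT} and Haettel \cite{Haettel}, and the Grassmannian model to Ji and Lu \cite{JL}. Trettel \cite{Trettel} studied the closure of the set of orthogonal subgroups of $\GL_n\RR$. Our proof combines \eqref{eq:CDW} with the work of De Concini and Procesi \cite{DP}.

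\subsection*{Structure of the paper}

Section~\ref{sec:groups} contains general facts on limits under a split torus. In Section~\ref{sec:subalgebras} we recall two theorems on spherical subalgebras and reduce to conjugation by a split torus. Section~\ref{sec:spherical} proves Theorems~\ref{thm:main} and~\ref{thm:algebraic}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:other}, and Theorem~\ref{thm:satake} in Section~\ref{sec:symmetric}.

\section{Limits of groups}\label{sec:groups}

Boldface letters denote complex groups. All algebraic groups are defined over $\RR$ unless stated otherwise, and gothic letters denote real Lie algebras. The superscript $\circ$ denotes the identity component. We fix a Langlands decomposition $P=MAN$. Two subspaces of $\mf g$ are \emph{transverse} if their sum is $\mf g$, and a subalgebra is \emph{spherical} if it is transverse to a conjugate of $\mf p$.

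The space $\mathcal C(G)$ is compact and metrizable. Call a sequence \emph{partial} if it is indexed by an infinite set of positive integers, and \emph{full} if it is defined for all large integers. Closed subgroups $H_n$ converge if and only if every limit of a partial sequence $h_n\in H_n$ is also the limit of a full sequence $h_n'\in H_n$.

\subsection{Limits along a face}

Let $\Lambda\subset\mf a^*$ be finite. A \emph{face} of $\Lambda$ is a non-empty subset $F\subset\mf a$ defined by prescribing the sign ($+$, $0$ or $-$) of every $\lambda\in\Lambda$. There are finitely many faces, and they are convex cones. A sequence $X_n\in F$ \emph{tends to infinity in $F$} if $|\lambda(X_n)|\to\infty$ for each $\lambda\in\Lambda$ that does not vanish on $F$.

\begin{lemma}\label{lem:normalize}
Every sequence in $\mf a$ has a subsequence of the form $X_n+X_n'$, where $X_n'$ converges and $X_n$ tends to infinity in a face $F$. Any $\lambda\in\Lambda$ that vanishes on the original sequence vanishes on $F$.
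\end{lemma}

\begin{proof}
Pass to a subsequence on which each $\lambda\in\Lambda$ has a limit in $[-\infty,\infty]$. Let $\mf a_0$ be the common kernel of the forms with finite limit. Take $X_n$ and $X_n'$ to be the components in $\mf a_0$ and in a fixed complement, and discard finitely many terms.
\end{proof}

For a closed subgroup $H$, let $\mathcal L_F(H)$ be the set of limits of convergent sequences $e^{X_n}He^{-X_n}$ with $X_n$ tending to infinity in $F$. We say that $H$ \emph{converges along $F$} if $\mathcal L_F(H)$ is a single point. In that case $H^X$ exists and equals this point for every $X\in F$. To prove convergence along $F$, it suffices to show that each such sequence $e^{X_n}He^{-X_n}$ converges, because two sequences can be interleaved.

\begin{lemma}\label{lem:connected}
The set $\mathcal L_F(H)$ is non-empty and connected.
\end{lemma}

\begin{proof}
Let $F_k\subset F$ be the convex set on which $|\lambda|\ge k$ for all $\lambda\in\Lambda$ not vanishing on $F$. Then $\mathcal L_F(H)$ is the decreasing intersection of the closures of the sets $\{e^XHe^{-X}:X\in F_k\}$. These closures are non-empty, compact and connected.
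\end{proof}

\begin{lemma}\label{lem:finite-index}
Let $H\subset G$ be closed, and let $H'\subset\bG(\RR)$ be a closed subgroup containing $\Ad(H)$ with finite index. If $H'$ converges along $F$, then so does $H$.
\end{lemma}

\begin{proof}
The map $\Ad:G\to\bG(\RR)$ is continuous and open. Hence $H''=\Ad^{-1}(H')$ converges along $F$ to the preimage $L''$ of the limit of $H'$. The index $k=[H'':H]$ is finite.

Let $L\in\mathcal L_F(H)$. Approximate any $k+1$ elements of $L''$ by elements of the conjugates of $H''$. Two of the approximating sequences lie in the same coset of the conjugate of $H$ infinitely often. So $[L'':L]\le k$, and $L$ is open in $L''$.

For $x\in L''$, the condition $x\in L$ is closed in $L$. It is also open on $\mathcal L_F(H)$, since there it means that $L$ meets the component of $x$ in $L''$. By Lemma~\ref{lem:connected}, it holds for all $L\in\mathcal L_F(H)$ or for none.
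\end{proof}

\subsection{Limits of subspaces}\label{sec:subspaces}

Let $\Lambda_0$ be the set of differences of weights of $\mf a$ in $\mf g$. It contains the roots, since zero is a weight. The same ordering of the weights is used in \cite{CDW} and \cite{KS}.

Let $F$ be a face of $\Lambda_0$. The operators $\ad X$, $X\in F$, all have the same eigenspaces, arranged in the same order, and their eigenvalues are linear in $X$. The \emph{leading term} of a non-zero vector is its highest non-zero component, and its \emph{order} is the corresponding eigenvalue. For a subspace $\mf s\subset\mf g$, let $\gr_F\mf s$ be the span of the leading terms of its elements.

Let $X_n$ tend to infinity in $F$, and put $b_n=e^{X_n}$. We write
$$Y_n\cto Y\ \text{ if }\ \Ad(b_n)Y_n\to Y,\qquad g_n\cto g\ \text{ if }\ b_ng_nb_n^{-1}\to g,$$
for elements of $\mf g_\CC$ and $\bG$ respectively.

Choose a basis $Y_1,\dots,Y_d$ of $\mf s$ adapted to the filtration by order, so that the leading terms $Y_i^\infty$ form a basis of $\gr_F\mf s$. If $\lambda_i$ is the order of $Y_i$, then $e^{-\lambda_i(X_n)}Y_i\cto Y_i^\infty$. Hence $\Ad(b_n)\mf s\to\gr_F\mf s$, and
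\begin{equation}\label{eq:basis}
\sum_i s_{i,n}\,e^{-\lambda_i(X_n)}Y_i\ \cto\ \sum_i s_iY_i^\infty
\quad\Longleftrightarrow\quad s_{i,n}\to s_i\ \text{ for all } i .
\end{equation}
Each factor $e^{-\lambda_i(X_n)}$ tends to $0$, equals $1$, or tends to $\infty$, according as $\lambda_i$ is positive, zero or negative on $F$. The same statements hold for subspaces of $\mf g\oplus\RR^l$, where $A$ acts trivially on $\RR^l$.

The next lemma accounts for the jump in dimension seen in the introduction.

\begin{lemma}\label{lem:winding}
Let $\theta:\mf s\to T$ be a continuous homomorphism to a connected abelian Lie group. If a partial sequence $W_n\in\mf s$ satisfies $W_n\cto W$ and $\theta(W_n)\to t$, then so does some full sequence.
\end{lemma}

\begin{proof}
Write $T=\TT\times\RR^l$ additively, with $\TT$ a compact torus. Replace $\mf g$ by $\mf g\oplus\RR^l$, and $\mf s$ by the graph of the second component of $\theta$. This reduces us to $T=\TT$.

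Write $\mf s=\mf s^-\oplus\mf s^0\oplus\mf s^+$ by grouping the $Y_i$ according to the sign of $\lambda_i$, and let $\TT^-$ be the closure of $\theta(\mf s^-)$. Expand $W_n$ as in \eqref{eq:basis}. Its $\mf s^+$-component tends to $0$, and its $\mf s^0$-component tends to $W^0=\sum_{\lambda_i=0}s_iY_i$. Hence $t\in\theta(W^0)+\TT^-$.

For all $n$, put $W_n'=\sum_i s_ie^{-\lambda_i(X_n)}Y_i$. Then $W_n'\cto W$, and the distance from $t-\theta(W_n')$ to $\TT^-$ tends to zero. The norm of $\Ad(b_n)|_{\mf s^-}$ tends to zero, so there are radii $\rho_n\to\infty$ such that $E_n\cto0$ whenever $E_n\in\mf s^-$ and $\|E_n\|\le\rho_n$. Since $\TT^-$ is compact, the images under $\theta$ of these balls are $\epsilon_n$-dense in $\TT^-$, with $\epsilon_n\to0$. We may therefore choose $E_n$ so that $\theta(W_n'+E_n)\to t$.
\end{proof}

\section{Spherical subalgebras}\label{sec:subalgebras}

For a real reductive Lie algebra $\mf c$, let $\mf c_\nc$ be the sum of its non-compact simple ideals. We use two known results.

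\begin{theorem}\label{thm:input}
Let $\mf j$ be the real Lie algebra of an algebraic subgroup of $\bG$, and suppose that $\mf j+\mf p=\mf g$.
\begin{enumerate}
\item[(1)] \textup{(\cite{KKS}; see \cite[\S2]{KKSS})} There is a parabolic subalgebra $\mf q\supset\mf p$, with a Levi subalgebra $\mf c$, such that $\mf c_\nc\subset\mf j\cap\mf q\subset\mf c$.
\item[(2)] \textup{(\cite[Theorem 5.13]{KKSS}, \cite[\S\S3.1, 3.4]{KKS2})} Every subalgebra in the closure of $\Ad(G)\mf j$ in the Grassmannian is spherical.
\end{enumerate}
\end{theorem}

Part (1) is the local structure theorem. Part (2) is a consequence of the polar decomposition, which is given in \cite[\S3.4]{KKS2} in the following form. Every conjugate of $\mf j$ equals $\Ad(kaw)\mf j$, where $k$ lies in a fixed compact set, $w$ in a fixed finite set, and $a$ in the compression cone. The subalgebras $\Ad(aw)\mf j$ are the sums of $\mf j\cap\mf c$ with the graphs of a bounded family of linear maps from the opposite nilradical to $\mf q$. All their limits are therefore transverse to $\mf p$.

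We also need the following observation. Let $\mf s$ be any subalgebra and $\bQ$ a parabolic subgroup. Let $O(\mf s)\subset\bG/\bQ$ be the set of points at which $\mf s_\CC$ spans the tangent space. It is Zariski open, hence connected, and it is a union of open orbits of the group generated by $\exp\mf s_\CC$. Thus:
\begin{equation}\label{eq:orbit}
\parbox{0.84\textwidth}{\emph{If $O(\mf s)$ is non-empty, it is a single orbit of the group generated by $\exp\mf s_\CC$, and it is preserved by the normalizer of $\mf s_\CC$.}}
\end{equation}

\subsection{Adapted position}

Let $H$ be a closed spherical subgroup. An \emph{envelope} of $H$ is an algebraic subgroup $\bJ\subset\bG$ that contains $\Ad(H)$ and normalizes $\mf h_\CC$. The normalizer of $\mf h_\CC$ is always an envelope. By \eqref{eq:orbit}, the set $O(\mf h)$ is a non-empty $\bJ$-invariant subset of the $\bJ^\circ$-orbit $O(\mf j)$, so the two sets coincide. In particular, $\mf h$ and $\mf j$ are transverse to the same conjugates of $\mf p$.

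Given a parabolic subalgebra $\mf q\supset\mf p$, we write $\bQ=\bC\bU$ for the Levi decomposition with $\mf m+\mf a\subset\mf c$. We let $U=\exp\mf u$, and we let $\mf b\subset\mf a$ be the common kernel of the roots of $\mf c$. Thus $\bC$ is the centralizer of $\mf b$.

\begin{definition}\label{def:adapted}
The pair $(H,\bJ)$ is \emph{adapted} to $\bQ$ if the following hold.
\begin{enumerate}
\item[(a)] $\mf h+\mf p=\mf g$ and $\mf c_\nc\subset\mf h$.
\item[(b)] $\bJ\cap\bQ\subset\bC$.
\item[(c)] If $u_n\in U$, $m_n\in MA$, and $\Ad(u_nm_n)\mf j$ converges to a subspace transverse to $\mf q$, then $u_n$ is bounded.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:adapted}
If $\mf h+\mf p=\mf g$, then some conjugate of $(H,\bJ)$ by an element of $N$ is adapted to some $\bQ$.
\end{lemma}

\begin{proof}
We use a version of the moment map from the proofs of the local structure theorem \cite{KKS,KKSS}. Take $\mf q$ from Theorem~\ref{thm:input}(1). The algebra $\mf j\cap\mf q$ is reductive, hence unimodular, and $\mf j/(\mf j\cap\mf q)\cong\mf g/\mf q$. So the linear forms
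$$Y\mapsto\tr(\ad Y|_{\mf j})\ \text{ on }\mf j,\qquad \delta(Y)=\tr(\ad Y|_{\mf g/\mf q})\ \text{ on }\mf q$$
agree on $\mf j\cap\mf q$. They are therefore the restrictions of a unique linear form $\mu(\mf j)$ on $\mf g$. After complexification, this construction is $\bQ$-equivariant.

Identify $\mf g^*$ with $\mf g$ by the Killing form. The extensions of $\delta$ form an affine space $X_\delta+\mf u$, where $X_\delta\in\mf b$ and every root of $\mf u$ is negative on $X_\delta$. So the centralizer of $X_\delta$ in $\bQ$ is $\bC$, and $u\mapsto\Ad(u)X_\delta$ is a diffeomorphism from $U$ onto $X_\delta+\mf u$. Conjugating by an element of $U$, we may assume $\mu(\mf j)=X_\delta$. Since $\bJ\cap\bQ$ fixes $\mu(\mf j)$, this gives (b).

In the situation of (c), put $\mf j_n=\Ad(u_nm_n)\mf j$. The forms $\mu(\mf j_n)=\Ad(u_n)X_\delta$ have bounded restrictions to $\mf q$ and to $\mf j_n$. These two subspaces are uniformly transverse, so the forms are bounded. Hence $u_n$ is bounded.

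It remains to show that $\mf c_\nc\subset\mf h$. Conjugation by $U$ does not change the image of $\mf j\cap\mf q$ in $\mf q/\mf u$, so (b) gives $\mf c_\nc\subset\mf j$. From $\mf h+\mf p=\mf g$ and (b) we get $\mf c=\mf h\cap\mf c+\mf p\cap\mf c$. Let $\mf s$ be a simple ideal of $\mf c_\nc$. The projection of $\mf p\cap\mf c$ to $\mf s$ is proper, so the projection of $\mf h\cap\mf c$ is non-zero. As $\mf s\subset\mf j$ normalizes $\mf h$, the ideal $\mf h\cap\mf s$ of $\mf s$ contains $[\mf s,\mf h\cap\mf c]\neq0$. Thus $\mf s\subset\mf h$.
\end{proof}

\subsection{Reduction to a split torus}

For $w\in G$, let $(H_w,\bJ_w)$ be the conjugate of $(H,\bJ)$ by $w$.

\begin{proposition}\label{prop:polar}
There is a finite set $\mathcal W\subset G$, of size bounded in terms of $\mf g$, with the following properties. Each pair $(H_w,\bJ_w)$, $w\in\mathcal W$, is adapted to a parabolic subgroup $\bQ_w$; let $\mf b_w\subset\mf a$ be the associated subspace. Every sequence in $G$ has a subsequence of the form
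$$g_n=k_n\,e^{X_n}\,w\,h_n,$$
where $k_n$ converges, $w\in\mathcal W$, $h_n\in H^\circ$, $X_n\in\mf b_w$, and $\Ad(e^{X_n})\mf j_w$ converges to a subspace transverse to $\mf p$.
\end{proposition}

\begin{proof}
The open $H^\circ$-orbits on $G/P$ are the components of the set of conjugates of $\mf p$ transverse to $\mf h$. As $\mf h$ varies over all subspaces of $\mf g$, these sets form a semialgebraic family. The number of components is therefore bounded in terms of $\mf g$ \cite[\S9.3]{BCR}. By Lemma~\ref{lem:adapted}, each open double coset $PwH^\circ$ has a representative $w$ for which $(H_w,\bJ_w)$ is adapted. Let $\mathcal W$ be a set of such representatives.

Given $g_n$, pass to a subsequence so that $\Ad(g_n)\mf j$ converges. By Theorem~\ref{thm:input}(2), after multiplying all $g_n$ on the left by a fixed element, we may assume that the limit is transverse to $\mf p$. For large $n$ the algebra $\Ad(g_n)\mf j$, and hence $\Ad(g_n)\mf h$, is then transverse to $\mf p$. So along a subsequence $g_n\in PwH^\circ$ for a fixed $w\in\mathcal W$.

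Use the notation attached to $\bQ_w$. Since $\mf c_\nc\subset\mf h_w$, we have $P\subset UM\exp(\mf b_w)H_w^\circ$. Thus $g_n=u_nm_ne^{X_n}wh_n$ with $u_n\in U$ and $m_n\in M$. By Definition~\ref{def:adapted}(c) and compactness of $M$, we may assume that $k_n=u_nm_n$ converges in $P$. The last assertion follows because $P$ preserves $\mf p$.
\end{proof}

\section{Spherical subgroups}\label{sec:spherical}

In Sections~\ref{sec:envelope} and~\ref{sec:closed} we fix a pair $(H,\bJ)$ adapted to $\bQ$. We also fix a face $F$ of $\Lambda_0$ that is \emph{admissible}, meaning that $F\subset\mf b$ and $\gr_F\mf j$ is transverse to $\mf p$. Let $X_n$ tend to infinity in $F$, and use the notation of Section~\ref{sec:subspaces}. Put
$$\bZ=\bJ\cap\bQ=\bJ\cap\bC,$$
and let $\bS$ be the group generated by $\exp(\gr_F\mf j)_\CC$. The elements $b_n$ centralize $\bZ$. Since $\mf h$ is transverse to $\mf q$, we have
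\begin{equation}\label{eq:hz}
\mf j=\mf h+\mf z .
\end{equation}

\subsection{The limit of the envelope}\label{sec:envelope}

We pass to complex points because $\bS$ has a single open orbit on the complex flag manifold. This gives control of every component of the limit.

\begin{lemma}\label{lem:upper}
Let $j_n\in\bJ$ be a partial sequence with $j_n\cto g$.
\begin{enumerate}
\item[(1)] We have $g\in\bS\bZ$.
\item[(2)] If $g=1$, then for large $n$ we have $j_n=\exp Y_n$, where $Y_n\in\mf j_\CC$ and $Y_n\cto0$. Here $\Ad(b_n)Y_n$ is the logarithm near $0$ of $b_nj_nb_n^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o$ be the base point of $\bG/\bQ$. The element $b_nj_nb_n^{-1}$ normalizes $\Ad(b_n)\mf j_\CC$, so $g$ normalizes $(\gr_F\mf j)_\CC$. By \eqref{eq:orbit},
$$go=\exp(Y_1)\cdots\exp(Y_k)\,o\qquad\text{for some }Y_i\in(\gr_F\mf j)_\CC.$$
Take $k=0$ if $g=1$. Choose $Y_{i,n}\in\mf j_\CC$ with $Y_{i,n}\cto Y_i$, and put
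$$j_n'=\big(\exp(Y_{1,n})\cdots\exp(Y_{k,n})\big)^{-1}j_n.$$
Then $b_nj_n'b_n^{-1}o\to o$.

The subspaces $\Ad(b_n)\mf j_\CC$ converge to a subspace transverse to $\mf q_\CC$. By the inverse function theorem with parameters, there are $Y_n'\in\mf j_\CC$ with $Y_n'\cto0$ and $b_nj_n'b_n^{-1}o=\exp(\Ad(b_n)Y_n')o$. Since $b_n\in\bQ$, the element $z_n=\exp(-Y_n')j_n'$ lies in $\bJ\cap\bQ=\bZ$. So $z_n=b_nz_nb_n^{-1}$ converges to some $z\in\bZ$, and $g=\exp(Y_1)\cdots\exp(Y_k)z$. This proves (1).

If $g=1$, then $b_nj_nb_n^{-1}=\exp(\Ad(b_n)Y_n')z_n$ with $z_n\to1$ in $\bZ$. Both factors are exponentials of small elements of the subalgebra $\Ad(b_n)\mf j_\CC$. The Campbell--Hausdorff formula gives (2).
\end{proof}

Note that $Y_n$ in (2) is real if $j_n$ is real.

\begin{lemma}\label{lem:lower}
Let $g\in\bS\bZ$ be real. Then there is a full sequence $j_n\in\bJ(\RR)$ with $j_n\cto g$, of the form
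$$j_n=\exp(Y_{1,n})\cdots\exp(Y_{k,n})\,z,$$
where $z\in\bZ$ is fixed, $Y_{i,n}\in\mf j_\CC$, and each sequence $\Ad(b_n)Y_{i,n}$ converges.
\end{lemma}

\begin{proof}
Write $g=\exp(Y_1)\cdots\exp(Y_{k-1})z$ with $Y_i\in(\gr_F\mf j)_\CC$. Choosing $Y_{i,n}\cto Y_i$ gives a full sequence $j_n'\cto g$ of the required form, except that it need not be real.

The complex conjugates also satisfy $\overline{j_n'}\cto g$. By Lemma~\ref{lem:upper}(2), we have $(j_n')^{-1}\overline{j_n'}=\exp Y_n$ with $Y_n\cto0$. Complex conjugation inverts the left side, so $\overline{Y_n}=-Y_n$. Hence $j_n=j_n'\exp(Y_n/2)$ is real. It has the required form, with $Y_{k,n}=\Ad(z)Y_n/2\cto0$.
\end{proof}

\begin{proposition}\label{prop:envelope}
The group $\bJ(\RR)$ converges along $F$. For any $X\in F$, its limit is the group of real points of $Z_{\bJ}(X)\cdot\bS$.
\end{proposition}

\begin{proof}
By the two lemmas, the limit exists and consists of the real points of $\bS\bZ$. The group $Z_{\bJ}(X)$ contains $\bZ$, normalizes $\bS$, and commutes with every $b_n$. Lemma~\ref{lem:upper}(1), applied to constant sequences, shows that it lies in $\bS\bZ$.
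\end{proof}

\subsection{Arbitrary closed subgroups}\label{sec:closed}

\begin{proposition}\label{prop:closed}
The group $H$ converges along $F$.
\end{proposition}

The idea is that $H$ is determined inside $\bJ(\RR)$ by its image in a quotient that is nearly abelian. In that quotient, only the unipotent part of an element can escape under conjugation, and Lemma~\ref{lem:winding} controls this part.

\begin{proof}
\emph{Step 1: a quotient of $\bJ$.}
Let $\mf h'\subset\mf j$ be the algebraic hull of $\mf h$. The elements of $\bJ$ acting trivially on $(\mf j/[\mf j,\mf h])_\CC$ form an algebraic group whose Lie algebra contains $\mf h$, and hence $\mf h'$. So $[\mf j,\mf h]=[\mf j,\mf h']$. By \cite[7.8]{Borel}, this is the Lie algebra of a connected algebraic subgroup $\bJ_0$, which is normal in $\bJ$.

The group $\Ad(H)$ is closed and contains $\bJ_0(\RR)^\circ$, so it has finite index in $\Ad(H)\bJ_0(\RR)$. By Lemma~\ref{lem:finite-index}, we may therefore assume that
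$$G=\bG(\RR)\qquad\text{and}\qquad\bJ_0(\RR)\subset H\subset\bJ(\RR).$$
Let $\pi:\bJ\to\bD=\bJ/\bJ_0$ be the quotient map. On real points, $\pi$ is open and has open image. So $\bar H=\pi(H)$ is closed in $\bD(\RR)$, and $H$ is its full preimage in $\bJ(\RR)$.

Since $\mf c_\nc\subset\mf z\subset\mf c$, we have $\mf z=\mf c_\nc\oplus\mf z'$ with $\mf z'\subset\mf m+\mf a$. In particular $\bZ$ is reductive. By Definition~\ref{def:adapted}(a), $\mf c_\nc\subset[\mf j,\mf h]$. By \eqref{eq:hz}, the Lie algebra $\mf d$ is thus the sum of the image of $\mf h$, which is central, and the image of $\mf z'$. Hence $\mf d$ carries an invariant inner product. That is, it is the direct sum of an abelian algebra and a compact semisimple one.

By Mostow's theorem \cite{Mostow}, there is a decomposition $\bD=\bV\rtimes\bE$ over $\RR$, where $\bV$ is the unipotent radical and $\bE$ is a reductive subgroup containing $\pi(\bZ)$. The nilpotent ideal $\mf v$ of $\mf d$ is central, so $\bV$ is a vector group, central in $\bD^\circ$. The derived algebra of $\mf e$ is compact, so $\mf e$ has no non-zero nilpotent element. Write the differential of $\pi$ as $\nu+\tau$, with $\nu:\mf j\to\mf v$ and $\tau:\mf j\to\mf e$. Then
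$$\pi(\exp Y)=\exp(\nu Y)\exp(\tau Y)\qquad(Y\in\mf j_\CC).$$

\smallskip\noindent
\emph{Step 2: the reductive part converges.} We claim that
\begin{equation}\label{eq:tau}
\text{if $Y_n\in\mf j_\CC$ and $Y_n\cto Y$, then $\tau Y_n$ converges, with limit $0$ if $Y=0$.}
\end{equation}
Expand $Y_n$ in a real basis of $\mf j$ as in \eqref{eq:basis}. A basis vector of negative order is nilpotent. The map $\tau$ is the differential of a morphism $\bJ\to\bE$, so it sends this vector to a nilpotent element of $\mf e$, that is, to zero. For the other basis vectors the factor $e^{-\lambda_i(X_n)}$ converges. This proves \eqref{eq:tau}.

Now let $h_n\in H$ be a partial sequence with $h_n\cto g$. We must find a full sequence in $H$ with the same property. By Lemma~\ref{lem:upper}(1), $g\in\bS\bZ$. Let $j_n\cto g$ be the full sequence of Lemma~\ref{lem:lower}. Since $\bV$ is central in $\bD^\circ$,
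$$\pi(j_n)=\exp\Big(\nu\sum_iY_{i,n}\Big)\,r_n,\qquad r_n=\exp(\tau Y_{1,n})\cdots\exp(\tau Y_{k,n})\,\pi(z)\in\bE.$$
Both factors are real, because $\pi(j_n)$ is. Let $W_n\in\mf j$ be the real part of $\sum_iY_{i,n}$. Then $W_n\cto W$ for some $W$, and $r_n\to r$ in $\bE(\RR)$ by \eqref{eq:tau}. For every $Y\in\mf j$ we have
\begin{equation}\label{eq:perturb}
\pi\big(\exp(Y)j_n\big)=\exp(\tau Y)\,\exp\big(\nu(W_n+Y)\big)\,r_n .
\end{equation}

\smallskip\noindent
\emph{Step 3: the unipotent part.}
Let $y_0$ be the base point of $\bD(\RR)/\bar H$, and let $\Omega=\bD(\RR)^\circ y_0$ be its connected component. The inner product on $\mf d$ gives $\Omega$ a Riemannian metric invariant under $\bD(\RR)^\circ$. Let $T$ be the closure of the image of $\bV(\RR)$ in the isometry group of $\Omega$. It is a connected abelian Lie group acting properly on $\Omega$. Let $\theta:\mf j\to T$ be the homomorphism that sends $Y$ to the isometry $\exp(\nu Y)$.

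By Lemma~\ref{lem:upper}(2), we have $h_n=\exp(Y_n)j_n$ for a partial sequence $Y_n\in\mf j$ with $Y_n\cto0$. Since $\pi(h_n)y_0=y_0$, equations \eqref{eq:tau} and \eqref{eq:perturb} give
$$\exp\big(\nu(W_n+Y_n)\big)\,r_ny_0=\exp(-\tau Y_n)\,y_0\longrightarrow y_0 .$$
In particular $y=ry_0$ lies in $\Omega$. As $T$ acts by isometries, $\theta(W_n+Y_n)y\to y_0$. By properness, after shrinking the set of indices, $\theta(W_n+Y_n)$ converges to some $t\in T$ with $ty=y_0$.

By Lemma~\ref{lem:winding}, there is a full sequence $W_n'\in\mf j$ with $W_n'\cto W$ and $\theta(W_n')\to t$. Put $j_n'=\exp(W_n'-W_n)j_n$. Then $j_n'\cto g$. By \eqref{eq:tau} and \eqref{eq:perturb},
$$\pi(j_n')y_0=\exp\big(\tau(W_n'-W_n)\big)\,\theta(W_n')\,r_ny_0\longrightarrow ty=y_0 .$$

\smallskip\noindent
\emph{Step 4: correction into $H$.}
By \eqref{eq:hz}, the map $z\mapsto\pi(z)y_0$ is a submersion from $\bZ(\RR)$ to $\bD(\RR)/\bar H$. So for all large $n$ there are $z_n\in\bZ(\RR)$, with $z_n\to1$, such that $\pi(z_n)y_0=\pi(j_n')y_0$. Then $z_n^{-1}j_n'\in H$. Since $b_n$ centralizes $z_n$, this full sequence satisfies $z_n^{-1}j_n'\cto g$.
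\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:algebraic}(1)]
Choose an envelope $\bJ$ of $H$, and let $L=\lim g_nHg_n^{-1}$. Apply Proposition~\ref{prop:polar}, and then Lemma~\ref{lem:normalize} with $\Lambda=\Lambda_0$. The convergent part of the sequence in $\mf a$ can be absorbed into $k_n$, and this preserves transversality to $\mf p$. Thus $L$ is conjugate to an element of $\mathcal L_F(H_w)$, where $w\in\mathcal W$ and the face $F$ is admissible for $(H_w,\bJ_w)$.

By Proposition~\ref{prop:closed}, this element is $(H_w)^X$ for any $X\in F$. It is conjugate to $H^{\Ad(w^{-1})X}$. The number of pairs $(w,F)$ is bounded in terms of $\mf g$. This proves Theorem~\ref{thm:main}.

If $H$ is algebraic, take $\bJ=\bH$. Then $\gr_X\mf h_w=\gr_F\mf j_w$ is transverse to $\mf p$. The formula for the limit follows from Proposition~\ref{prop:envelope} by taking preimages under $\Ad$ and conjugating by $w^{-1}$.
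\end{proof}

\subsection{Subgroups with spherical normalizer}

\begin{lemma}\label{lem:semialgebraic}
Let $S\subset\bG(\RR)$ be a closed semialgebraic subgroup. There is a finite set $\Lambda\subset\mf a^*$ such that $S$ converges along every face of $\Lambda$.
\end{lemma}

\begin{proof}
The group $\bG(\RR)$ is closed in $\End(\mf g)$. For $x\in\End(\mf g)$, the Euclidean distance $d(x,S')$ is therefore continuous in $S'\in\mathcal C(\bG(\RR))$. Identify $A$ with $(\RR_{>0})^{\dim\mf a}$ using the simple roots. The function $(a,x)\mapsto d(x,aSa^{-1})$ is semialgebraic, so its graph lies in a hypersurface. This gives an identity
$$\sum_{\lambda\in I}a^\lambda f_\lambda\big(x,d(x,aSa^{-1})\big)=0,$$
where $I\subset\mf a^*$ is finite and non-empty, and the $f_\lambda$ are non-zero polynomials. Let $\Lambda=I-I$.

Let $F$ be a face, and let $I_F$ consist of the elements of $I$ that are largest on $F$. Take $S'\in\mathcal L_F(S)$, the limit along a sequence $X_n$. Replace $a$ by $ae^{X_n}$ in the identity, divide by the common value of $e^{\lambda(X_n)}$ for $\lambda\in I_F$, and let $n\to\infty$. We obtain
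$$\sum_{\lambda\in I_F}a^\lambda f_\lambda\big(x,d(x,aS'a^{-1})\big)=0 .$$
For a dense set of pairs $(a,x)$, this is a non-trivial polynomial equation for $d(x,aS'a^{-1})$, and the equation does not depend on $S'$. By Lemma~\ref{lem:connected}, for these pairs $d(x,aS'a^{-1})$ is constant as $S'$ ranges over $\mathcal L_F(S)$. By continuity the same holds for $a=1$ and all $x$. So $\mathcal L_F(S)$ is a single point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}(2)]
Apply Proposition~\ref{prop:polar} to the spherical subgroup $N_G(H)$. Every limit of $H$ is then conjugate to a limit of $A$-conjugates of one of finitely many groups $H_w$. For each $w$, take $\Lambda$ from Lemma~\ref{lem:semialgebraic} with $S=\Ad(H_w)$. By Lemma~\ref{lem:finite-index}, $H_w$ converges along each of the finitely many faces of $\Lambda$. Lemma~\ref{lem:normalize} completes the proof.
\end{proof}

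\begin{remark}\label{rem:lattice}
Theorems~\ref{thm:main} and~\ref{thm:algebraic}(2) have no common generalization to closed subgroups with spherical normalizer. In $G=\SL_2\RR\times\SL_2\RR$, let $H$ be a lattice in $N\cong\RR^2$. Its normalizer contains $N$, so it is spherical. Choose $H$ to have a dense orbit under the diagonal flow on the space of unimodular lattices. Then every unimodular lattice in $N$ is a limit of $H$. An element of $G$ that conjugates one lattice in $N$ to another acts on $N$ by a diagonal matrix. So these limits fall into uncountably many conjugacy classes.
\end{remark}

\section{Other flag manifolds}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:main}, (1) implies (2) and (3). Suppose that $Q\supset P$ is not minimal. We construct a single subgroup for which both (2) and (3) fail.

A subgroup with an open orbit on $G/Q'$, where $Q'\subset Q$, also has one on $G/Q$. We may therefore assume that $Q=CU$ corresponds to a single simple root, so that $\mf c_\nc$ is simple of real rank one. Let $Q^-=CU^-$ be the opposite parabolic subgroup. Choose a subalgebra $\mf s\cong\mf{sl}_2\RR$ of $\mf c_\nc$. In the corresponding connected subgroup of $C$, choose a discrete free group $\langle x,y\rangle$ of rank two, by lifting a Schottky subgroup of $\PSL_2\RR$.

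We use a standard coding of the shift by subgroups of a free group. For $\omega\subset\ZZ$, put
$$\Gamma_\omega=\langle x^iyx^{-i}:i\in\omega\rangle,\qquad H_\omega=\Gamma_\omega\ltimes U^- .$$
The elements $x^iyx^{-i}$ are free generators of $\Gamma_\ZZ$. So $\Gamma_\omega$ is free of rank $|\omega|$, and $\omega\mapsto H_\omega$ is a continuous map $\{0,1\}^\ZZ\to\mathcal C(G)$. Conjugation by $x$ shifts $\omega$.

Fix $\omega$ with a dense orbit under the shift, and let $H=H_\omega$. This closed subgroup has an open orbit on $G/Q$, because $U^-$ does. Every $H_{\omega'}$ is a limit of $H$. The component group of $H_{\{1,\dots,k\}}$ is free of rank $k$, so these limits are pairwise non-conjugate. Hence (2) fails.

We claim that $L=H_{\{1,2\}}$ is not conjugate to a one-parameter limit of $H$. Suppose instead that
$$e^{tX}gHg^{-1}e^{-tX}\longrightarrow L$$
for some $g\in G$ and some hyperbolic $X$. Then $e^{tX}$ normalizes $L$, and hence $L^\circ=U^-$, so $X\in\mf q^-$. Conjugating by an element of $U^-$, we may assume $X\in\mf c$. Now $e^{tX}$ normalizes the discrete group $L\cap C=\Gamma_{\{1,2\}}$, and so centralizes it. By Zariski density, $X$ commutes with $\mf s$. In an algebra of real rank one, the centralizer of a non-zero hyperbolic element contains no copy of $\mf{sl}_2\RR$. So $X$ has no component in $\mf c_\nc$, and therefore $X\in\mf b$.

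If $g'Q^-$ is an accumulation point of $e^{tX}gQ^-$ in $G/Q^-$, then $g'U^-g'^{-1}\subset L$, which forces $g'\in Q^-$. Thus $e^{tX}gQ^-\to Q^-$. The open cell $UQ^-/Q^-$ is invariant under $e^{tX}$. So $g=uq$, with $q\in Q^-$, $u\in U$ and $e^{tX}ue^{-tX}\to1$. Since $X$ centralizes $C$ and normalizes $U^-$, the group $qHq^{-1}$ is normalized by $e^{tX}$. Hence $L=qHq^{-1}$. This is impossible, because the component group of $H$ is free of infinite rank. So (3) fails.
\end{proof}

\section{Symmetric subgroups}\label{sec:symmetric}

In this section $G$ is connected, $\sigma$ is an involution of $G$, and $H$ is an open subgroup of $G^\sigma$. We also write $\sigma$ for the induced involutions of $\mf g$ and $\bG$. The $(-1)$-eigenspace of $\sigma$ is the orthogonal complement of $\mf h$ for the Killing form. Hence
\begin{equation}\label{eq:normalizer}
N_G(\mf h)=\{g\in G:\sigma(\Ad g)=\Ad g\}=\{g\in G:g^{-1}\sigma(g)\in Z(G)\}.
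\end{equation}

\subsection{Limits and their Lie algebras}

\begin{proof}[Proof of Theorem~\ref{thm:satake}(1)]
The map $\phi$ is injective exactly when $N_G(H)=H$. This holds if $H=N_G(\mf h)$.

For the converse, we first recall why the component group of $G^\sigma$ is abelian. If $K$ is a $\sigma$-stable maximal compact subgroup, then $G^\sigma$ and $K^\sigma$ have the same component group. The Cartan decomposition of a compact symmetric pair \cite[Ch.~V]{Helgason} gives $K=(K^\sigma)^\circ\,T\,(K^\sigma)^\circ$ for a torus $T$. So $T\cap K^\sigma$ meets every component of $K^\sigma$.

It follows that $H$ is normal in $G^\sigma$. Also, $G^\sigma$ is normal in $N_G(\mf h)$, since by \eqref{eq:normalizer} it is the kernel of the homomorphism $g\mapsto g^{-1}\sigma(g)$ to $Z(G)$. If $N_G(H)=H$, we conclude first that $H=G^\sigma$, and then that $H=N_G(\mf h)$.
\end{proof}

\begin{proposition}\label{prop:lie}
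If $H=N_G(\mf h)$, then $L\mapsto\mf l$ is a homeomorphism from $\mathcal X(H)$ onto the closure of $\Ad(G)\mf h$ in the Grassmannian.
\end{proposition}

\begin{proof}
Let $L\in\mathcal X(H)$. By \eqref{eq:CDW}, we have $L=Z_{H'}(X)\ltimes N_+(X)$, where $H'$ is a conjugate of $H$ with involution $\sigma'$, and $X$ is hyperbolic with $\sigma'X=-X$. Write $\mf g=\mf n_-\oplus\mf g_0\oplus\mf n_+$ according to the signs of the eigenvalues of $\ad X$. Then $\mf l=\mf g_0^{\sigma'}\oplus\mf n_+$. Since $\sigma'$ exchanges $\mf n_+$ and $\mf n_-$, we have $\dim\mf l=\dim\mf h$.

If $L_n\to L$ in $\mathcal X(H)$, then every accumulation point of $\mf l_n$ is contained in $\mf l$, and it equals $\mf l$ by dimension. So the map is continuous, and its image is the closure of $\Ad(G)\mf h$. By compactness, it remains to show that $\mf l$ determines $L$.

The radical of the restriction of the Killing form to $\mf l$ is $\mf n_+$. So $\mf l$ determines $\mf n_+$ and the parabolic subalgebra $\mf q=\mf n_+^\perp=\mf g_0\oplus\mf n_+$. It also determines the involution induced by $\sigma'$ on $\mf q/\mf n_+\cong\mf g_0$, because this is the orthogonal reflection with fixed space $\mf l/\mf n_+$. The complex group $\bQ/\mathbf N_+\cong Z_{\bG}(X)$ is connected, so the involution of this group is determined as well. By \eqref{eq:normalizer}, $L$ consists of those $g\in N_G(\mf q)$ whose image in $\bQ/\mathbf N_+$ is fixed by this involution.
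\end{proof}

\subsection{Satake compactifications}

We use the following theorem of De Concini and Procesi \cite{DP}; see \cite{Losev} for the Grassmannian model in greater generality. Let $\lambda$ be regular, and let $v_2\ne0$ be an $\mf h$-fixed vector in the module $W_{2\lambda}$. Then the closure of $\bG\cdot\mf h_\CC$ in the complex Grassmannian and the closure of $\bG\cdot[v_2]$ in $\mathbb P(W_{2\lambda}\otimes\CC)$ are equivariantly isomorphic, with $\mf h_\CC$ corresponding to $[v_2]$. Both are the wonderful compactification of $\bG/\bG^\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:satake}(2)]
The first assertion is Proposition~\ref{prop:lie}. Restricting the isomorphism above to the closures of the $G$-orbits, we see that $\mathcal X(H)$ is equivariantly homeomorphic to the closure of $G\cdot[v_2]$ in $\mathbb P(W_{2\lambda})$.

For $x\in W_\lambda$, let $x^2$ be the projection of $x\otimes x$ to the component $W_{2\lambda}$ of $W_\lambda\otimes W_\lambda$. By the Borel--Weil theorem, this is the squaring of sections of a line bundle on an irreducible variety. So $x^2\ne0$ for $x\neq0$, and $x^2$ is proportional to $x'^2$ only if $x$ is proportional to $x'$. It follows that
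$$[x]\mapsto[x^2]\qquad\text{and}\qquad[x]\mapsto\RR_{>0}\,x^2$$
are equivariant embeddings of $\mathbb P(W_\lambda)$ into $\mathbb P(W_{2\lambda})$ and into the sphere of rays of $W_{2\lambda}$. We may take $v_2=v^2$. Both the closure of $G\cdot[v_2]$ and $\Sat(2\lambda)$ are then copies of the closure of $G\cdot[v]$ in $\mathbb P(W_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:satake}(3)]
Let $W_\lambda$ be the highest component of $S^2\RR^3\otimes S^2(\RR^3)^*$. Its highest weight $\lambda$ is twice the sum of the fundamental weights, and is regular. A highest weight vector is $v_+=e_1^2\otimes(e_3^*)^2$.

For $q\in S^2\RR^3$ of signature $(2,1)$, let $v(q)$ be the projection of $q\otimes q^{-1}$ to $W_\lambda$. It is unchanged when $q$ is scaled. So the vectors $v(q)$ form a single $G$-orbit, which contains an $H$-fixed vector $v$. For $\epsilon>0$, both of
$$q_\epsilon^\pm=e_1^2\mp\epsilon\,e_2^2\pm\epsilon^2e_3^2$$
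have signature $(2,1)$, and $\epsilon^2v(q_\epsilon^\pm)\to\pm v_+$ as $\epsilon\to0$. Thus $\Sat(\lambda)$ contains the rays through $v_+$ and $-v_+$.

The stabilizer of the line $\RR v_+$ is the upper triangular group. An element with diagonal entries $t_1,t_2,t_3$ multiplies $v_+$ by $t_1^2t_3^{-2}>0$. So the two rays lie in different closed $G$-orbits of $\Sat(\lambda)$.

On the other hand, the proof of (2) embeds $\mathcal X(H)$ equivariantly in $\mathbb P(W_\lambda)$. This projective space has only one closed $G$-orbit, that of $[v_+]$. Hence $\mathcal X(H)$ and $\Sat(\lambda)$ are not equivariantly homeomorphic.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real Algebraic Geometry}.
\newblock Springer, 1998.

\bibitem{Borel}
A.~Borel.
\newblock {\em Linear Algebraic Groups}.
\newblock Second edition, Springer, 1991.

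\bibitem{CL}
C.~Ciobotaru and A.~Leitner.
\newblock Chabauty limits of groups of involutions in $SL(2,F)$ for local fields.
\newblock arXiv:2208.12247.

\bibitem{CDW}
D.~Cooper, J.~Danciger, and A.~Wienhard.
\newblock Limits of geometries.
\newblock {\em Trans. Amer. Math. Soc.}, 370:6585--6627, 2018. arXiv:1408.4109.

\bibitem{DP}
C.~De~Concini and C.~Procesi.
\newblock Complete symmetric varieties.
\newblock In {\em Invariant Theory}, Lecture Notes in Math. 996, pages 1--44. Springer, 1983.

\bibitem{GOS}
A.~Gorodnik, H.~Oh, and N.~Shah.
\newblock Integral points on symmetric varieties and Satake compactifications.
\newblock {\em Amer. J. Math.}, 131:1--57, 2009.

\bibitem{GJT}
Y.~Guivarc'h, L.~Ji, and J.~C. Taylor.
\newblock {\em Compactifications of Symmetric Spaces}.
\newblock Birkh\"auser, 1998.

\bibitem{Haettel}
T.~Haettel.
\newblock Compactification de Chabauty des espaces sym\'etriques de type non compact.
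\newblock {\em J. Lie Theory}, 20:437--468, 2010.

\bibitem{Helgason}
S.~Helgason.
\newblock {\em Differential Geometry, Lie Groups, and Symmetric Spaces}.
\newblock Academic Press, 1978.

\bibitem{JL}
L.~Ji and J.-H. Lu.
\newblock New realizations of the maximal Satake compactifications of Riemannian symmetric spaces of non-compact type.
\newblock {\em Lett. Math. Phys.}, 69, 2004.

\bibitem{KK}
F.~Knop and B.~Kr\"otz.
\newblock Reductive group actions.
\newblock arXiv:1604.01005.

\bibitem{KKSS}
F.~Knop, B.~Kr\"otz, E.~Sayag, and H.~Schlichtkrull.
\newblock Simple compactifications and polar decomposition of homogeneous real spherical spaces.
\newblock {\em Selecta Math.}, 21:1071--1097, 2015. arXiv:1402.3467.

\bibitem{KKS}
F.~Knop, B.~Kr\"otz, and H.~Schlichtkrull.
\newblock The local structure theorem for real spherical varieties.
\newblock {\em Compos. Math.}, 151:2145--2159, 2015.

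\bibitem{KKS2}
F.~Knop, B.~Kr\"otz, and H.~Schlichtkrull.
\newblock The tempered spectrum of a real spherical space.
\newblock {\em Acta Math.}, 218:319--383, 2017. arXiv:1509.03429.

\bibitem{KS}
J.~J. Kuit and E.~Sayag.
\newblock On the little Weyl group of a real spherical space.
\newblock arXiv:2006.03516.

\bibitem{Leitner3}
A.~Leitner.
\newblock Conjugacy limits of the Cartan subgroup in $SL(3,\RR)$.
\newblock arXiv:1406.4534.

\bibitem{Leitner}
A.~Leitner.
\newblock Limits under conjugacy of the diagonal subgroup in $SL(n,\RR)$.
\newblock arXiv:1412.5523.

\bibitem{Losev}
I.~V. Losev.
\newblock Demazure embeddings are smooth.
\newblock arXiv:0704.3698.

\bibitem{Mostow}
G.~D. Mostow.
\newblock Fully reducible subgroups of algebraic groups.
\newblock {\em Amer. J. Math.}, 78:200--221, 1956.

\bibitem{Trettel}
S.~Trettel.
\newblock Families of geometries, real algebras, and transitions.
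\newblock arXiv:1910.02903.

\end{thebibliography}

\end{document}
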